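\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ud}{\,{\rm d}}

\newtheorem{main_theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stable processes with partial resetting via time reversal]{Ergodicity of stable processes with partial resetting via time reversal}
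\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G52, 60J35, 60J65, 60G10}
\keywords{ergodic measure, exponential functional, partial resetting, stable process, transition density}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Grzywny, Palmowski, Szczypkowski and Trojan on strictly stable processes with partial resetting: the transition density converges to a smooth function, which is given by an explicit series and has explicit moments of all real orders. After the Poisson epochs are reversed, the transition density becomes the mean of the stable density at an increasing random time, and the dominated convergence theorem gives the limit. The same formula yields short proofs of their three main theorems on space-time asymptotics. For Brownian motion it also gives the asymptotics in the whole inner region, as they conjectured.
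\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the transition density $p(t;x,y)$ of the solution to
\[
	{\rm d}X_t=(c-1)X_{t-}\ud N_t+{\rm d}Y_t, \qquad X_0=x .
\]
Here $c\in(0,1)$, $\bY=(Y_t : t\geq 0)$ is a strictly $\alpha$-stable process in $\RR^d$ starting from zero, and $\bN=(N_t : t \geq 0)$ is an independent Poisson process of intensity $1$. Grzywny, Palmowski, Szczypkowski and Trojan \cite{GPST} proved that $p(t;x,y)$ has a limit as $t\to+\infty$, and they computed the limit and its moments. Our aim is an elementary proof of this result.

Such processes serve as models of congestion control in data transmission \cite{OKM, DGR, GRZ}. In physics they describe random search with relocation, and they are basic examples of systems with a non-equilibrium stationary state, see \cite{DB23, DB25}.

To fix the setting, let $0=T_0<T_1<\ldots$ be the epochs of $\bN$. The process $\bX$ obtained from $\bY$ by \emph{partial resetting} with factor $c$ is given by $X_t=x+Y_t$ for $t<T_1$, and
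\begin{equation}
	\label{eq:X}
	X_t=cX_{T_n-}+Y_t-Y_{T_n}, \qquad t\in[T_n,T_{n+1}),\ n\in\NN .
\end{equation}
It is a Markov process, because $(\bY,\bN)$ has stationary independent increments. We put $m=c^\alpha$ and use the standard symbols
\[
	(z;m)_n=\prod_{j=0}^{n-1}(1-zm^j), \quad n\in\NN_0\cup\{\infty\},
	\qquad
	\Gamma_m(s)=(1-m)^{1-s}\frac{(m;m)_\infty}{(m^s;m)_\infty}.
\]
We also set
\begin{equation}
	\label{eq:mu}
	a_k=(-1)^k\frac{m^{\frac12k(k-1)}}{(m;m)_k},
	\qquad
	\mu(u)=\frac1{(m;m)_\infty}\sum_{k=0}^\infty a_k e^{-m^{-k}u}, \quad u>0 .
\end{equation}
The main theorem of \cite{GPST} reads as follows.

\begin{main_theorem}
	\label{thm:1}
	Let $\bY$ be a strictly $\alpha$-stable process in $\RR^d$, $\alpha\in(0,2]$, which has a transition density $p_0$, and let $c\in(0,1)$. Then $\bX$ has a transition density $p$, and for all $x,y\in\RR^d$,
	\begin{equation}
		\label{eq:limit}
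		\lim_{t\to+\infty}p(t;x,y)=\rho_\bY(y),
		\qquad\text{where}\quad
		\rho_\bY(y)=\int_0^\infty p_0(u;0,y)\mu(u)\ud u .
	\end{equation}
	We have
	\begin{equation}
		\label{eq:series}
		\rho_\bY(y)=\frac1{(m;m)_\infty}\sum_{k=0}^\infty(-1)^k\frac{m^{\frac12k(k-1)}}{(m;m)_k}
		\int_0^\infty e^{-m^{-k}u}p_0(u;0,y)\ud u
	\end{equation}
	whenever the right-hand side is defined. Moreover, $\rho_\bY\in\calC_0^\infty(\RR^d)$, and for all $\gamma\in\RR$,
	\begin{equation}
		\label{eq:moments}
		\int_{\RR^d}|y|^\gamma\rho_\bY(y)\ud y
		=\frac{\Gamma(\gamma/\alpha+1)}{\Gamma_m(\gamma/\alpha+1)}(1-m)^{-\gamma/\alpha}\,\EE|Y_1|^\gamma .
	\end{equation}
\end{main_theorem}

As in \cite{GPST}, the densities are the continuous ones, the quotient $\Gamma/\Gamma_m$ is extended to $\RR$ by continuity, and both sides of \eqref{eq:moments} may be infinite. The proviso after \eqref{eq:series} is implicit in \cite{GPST}. The integrals in \eqref{eq:series} are all finite for almost every $y$. At the remaining points, such as $y=0$ for planar Brownian motion, they are all infinite, and the sum has to be taken under the integral sign. This gives the formula in \eqref{eq:limit}, which is the definition of $\rho_\bY$ in \cite[Section 2.4]{GPST}.

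The proof in \cite{GPST} expands $p$ by means of recursively defined splines, which gives $p(t;0,y)=\int p_0(u;0,y)\,\mu_t({\rm d}u)$ for certain probability measures $\mu_t$. All real moments of the splines are found by solving a two-parameter recursion. Weak convergence of $\mu_t$ then comes from the method of moments, convergence in total variation from the theory of Harris chains, and the density of the limit from \cite{OKM}. We are not aware of another proof of Theorem \ref{thm:1}. Among related works, \cite{DB23} derives one-dimensional formulas by inverting transforms, \cite{KW} studies the speed of convergence for Brownian motion, and \cite{PV} proves weak convergence at the resetting epochs for general resetting maps on the line. Total resetting is treated in \cite{BGS}.

Our proof rests on the formula
\begin{equation}
	\label{eq:rep}
	p(t;x,y)=\EE\, p_0\big(A_t;0,y-c^{N_t}x\big),
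	\qquad\text{where}\quad
	A_t=\int_0^t m^{N_s}\ud s .
\end{equation}
Conditioning on $\bN$ gives this formula with the time $\int_0^t m^{N_t-N_s}\ud s$, which keeps fluctuating as $t$ grows. Reflecting the epochs in $[0,t]$ replaces that time by $A_t$, which \emph{increases} to a finite limit $A_\infty$. The only obstacle to passing to the limit is the singularity of $p_0$ at time zero, and the bound $A_1\geq m^{N_1}$ removes it. Thus the convergence requires no computation of the law or the moments of $A_t$. The explicit formulas need only the law of $A_\infty$, which we find in a few lines.

Two of the ingredients are classical. Time reversal is the usual link between generalized Ornstein--Uhlenbeck processes and exponential functionals, see \cite{CPY, BY}. It is the continuous-time form of backward iteration \cite{DF}, which is also used in \cite{PV}. The law of $A_\infty$ and its relation to Euler's $q$-series are known from \cite{OKM, DGR, BBY, GRZ}, and we include a proof only to be self-contained. The idea of writing $p$ as a mixture of stable densities is due to \cite{GPST}. That paper also recognizes $\mu_t$, through its moments, as the law of a drift with partial resetting, and its Appendix B mentions exponential functionals. Our contribution is to combine these ideas in \eqref{eq:rep} and to take all limits under the expectation.

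Formula \eqref{eq:rep} also gives the other three theorems stated in the introduction of \cite{GPST}.

\begin{main_theorem}
	\label{thm:2}
	Let $\bY$ be an isotropic $\alpha$-stable process in $\RR^d$, $\alpha\in(0,2)$, and let $c,\kappa\in(0,1)$. Then
	\[
		\lim_{\substack{t\to+\infty\\|y|\to+\infty}}\ \sup_{|x|\leq\kappa|y|}
		\bigg|\frac{p(t;x,y)}{\rho_\bY(y)}-1\bigg|=0 .
	\]
\end{main_theorem}

By Brownian motion we mean the process with $p_0(t;0,y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$.

\begin{main_theorem}
	\label{thm:3}
	Let $\bY$ be Brownian motion in $\RR^d$, and let $c,\kappa\in(0,1)$. There is $\epsilon>0$ such that
	\[
		p(t;0,y)=\rho_\bY(y)\big(1+\calO(e^{-\epsilon t})\big)
	\]
	uniformly for $t\geq1$ and $|y|\leq2\kappa t$.
\end{main_theorem}

In \cite{GPST} this is proved with the error $\calO(t^{-1})$ and under the additional assumption $|y|^2/(4t^2)\geq m^2+\delta$. It is conjectured there that this assumption can be dropped, and Theorem \ref{thm:3} confirms it.

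\begin{main_theorem}
	\label{thm:4}
	Let $\bY$ be Brownian motion in $\RR^d$, and let $c\in(0,1)$ and $\delta>0$. Then
	\[
		p(t;0,y)=e^{-t}p_0(t;0,y)
		\bigg\{1+\sum_{n=1}^\infty\frac1{(m;m)_n}\bigg(\frac{4t^2}{|y|^2}\bigg)^n
		+\calO\bigg(\frac t{|y|^2}\bigg)\bigg\}
	\]
	uniformly for $t\geq1$ and $|y|^2/(4t^2)\geq1+\delta$.
\end{main_theorem}

We do not revisit the further results of \cite{GPST}, such as the Fokker--Planck equation or the lack of reversibility.

The plan is the following. In Section \ref{sec:2} we find the law of $A_\infty$ and deduce the properties of $\rho_\bY$. In Section \ref{sec:3} we prove \eqref{eq:rep} and complete the proof of Theorem \ref{thm:1}. Section \ref{sec:4}, which is not needed for Theorem \ref{thm:1}, contains the proofs of Theorems \ref{thm:2}--\ref{thm:4}. Appendix \ref{app:A} proves the standard facts about $p_0$ that we use.

\subsection*{Notation}
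We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$ and $a\wedge b=\min\{a,b\}$. The space $\calC_0^\infty(\RR^d)$ consists of the smooth functions which vanish at infinity together with all their derivatives. The letter $C$ denotes a positive constant that may change from line to line and does not depend on the time and space variables.

\section{The functional $A_t$ and the density $\mu$}
\label{sec:2}

As $t\to+\infty$, the functional $A_t$ defined in \eqref{eq:rep} increases to
\[
	A_\infty=\sum_{k=0}^\infty m^k(T_{k+1}-T_k).
\]
The differences $T_{k+1}-T_k$ are independent standard exponential variables, so by monotone convergence
\begin{equation}
	\label{eq:exp}
	\EE e^{\lambda A_\infty}=\prod_{k=0}^\infty\frac1{1-\lambda m^k}=\frac1{(\lambda;m)_\infty}<\infty,
	\qquad\lambda\in(0,1).
\end{equation}
On the other hand, $A_t\geq tm^{N_t}$, and therefore
\begin{equation}
	\label{eq:neg}
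	\EE A_\infty^{-r}\leq\EE A_t^{-r}\leq t^{-r}\,\EE m^{-rN_t}=t^{-r}e^{t(m^{-r}-1)}<\infty,
	\qquad r,t>0 .
\end{equation}
In particular, $0<A_\infty<\infty$ almost surely, and $A_\infty$ has finite moments of all real orders.

\subsection{The law of $A_\infty$}
We need Euler's two expansions
\begin{equation}
	\label{eq:Euler}
	(z;m)_\infty=\sum_{k=0}^\infty a_kz^k,
	\qquad
	\frac1{(z;m)_\infty}=\sum_{n=0}^\infty\frac{z^n}{(m;m)_n},
	\qquad|z|<1 .
\end{equation}
Both follow by comparing Taylor coefficients in $(z;m)_\infty=(1-z)(mz;m)_\infty$. Let
\[
	G(s)=\Gamma(s+1)\frac{(m^{s+1};m)_\infty}{(m;m)_\infty}=\frac{\Gamma(s+1)}{\Gamma_m(s+1)}(1-m)^{-s}.
\]
This function is entire, because $(m^{s+1};m)_\infty$ vanishes at the simple poles $s=-1,-2,\ldots$ of $\Gamma(s+1)$.

\begin{proposition}
	\label{prop:law}
	The variable $A_\infty$ has the density $\mu$, and $\EE A_\infty^s=G(s)$ for all $s\in\RR$.
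\end{proposition}
\begin{proof}
	Since $\sum_k|a_k|<\infty$, we have $|\mu(u)|\leq Ce^{-u}$, and we may integrate \eqref{eq:mu} term by term. By the first expansion in \eqref{eq:Euler},
	\begin{equation}
		\label{eq:Mellin}
		\int_0^\infty u^s\mu(u)\ud u=\frac{\Gamma(s+1)}{(m;m)_\infty}\sum_{k=0}^\infty a_km^{k(s+1)}=G(s),
		\qquad s>-1 .
	\end{equation}
	For $n\in\NN_0$ we have $G(n)=n!/(m;m)_n$. Hence the second expansion and \eqref{eq:exp} give
	\[
		\int_0^\infty e^{\lambda u}\mu(u)\ud u=\sum_{n=0}^\infty\frac{\lambda^n}{(m;m)_n}=\EE e^{\lambda A_\infty},
		\qquad\lambda\in(0,1).
	\]
	The two outer expressions are holomorphic in the half-plane $\Re\lambda<1$, so they agree on the imaginary axis. By uniqueness of the Fourier transform, $\mu$ is the density of $A_\infty$. Finally, $s\mapsto\EE A_\infty^s$ is entire, since all real moments are finite. By \eqref{eq:Mellin} it equals $G$ on $(-1,\infty)$, and hence on $\CC$.
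\end{proof}

\subsection{Properties of $\rho_\bY$}
By Proposition \ref{prop:law}, the function $\rho_\bY$ defined in \eqref{eq:limit} satisfies
\begin{equation}
	\label{eq:rho}
	\rho_\bY(y)=\EE\,p_0(A_\infty;0,y),\qquad y\in\RR^d .
\end{equation}

\begin{proposition}
	\label{prop:rho}
	The function $\rho_\bY$ belongs to $\calC_0^\infty(\RR^d)$ and satisfies \eqref{eq:moments}. If
	\begin{equation}
		\label{eq:finite}
		\int_0^1p_0(u;0,y)\ud u<\infty,
	\end{equation}
	which is the case for almost every $y$, then \eqref{eq:series} holds. Otherwise every integral in \eqref{eq:series} is infinite.
\end{proposition}
\begin{proof}
	By Lemma \ref{lem:p0}, each derivative $\partial_y^{\mathbf a}p_0(A_\infty;0,y)$ is continuous in $y$, vanishes at infinity, and is bounded by $C_{\mathbf a}A_\infty^{-(d+|\mathbf a|)/\alpha}$. This bound is integrable by \eqref{eq:neg}. Dominated convergence in \eqref{eq:rho} thus gives $\rho_\bY\in\calC_0^\infty(\RR^d)$.

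	By scaling, $\int|y|^\gamma p_0(u;0,y)\ud y=u^{\gamma/\alpha}\EE|Y_1|^\gamma$. Tonelli's theorem and Proposition \ref{prop:law} now yield
	\[
		\int_{\RR^d}|y|^\gamma\rho_\bY(y)\ud y=\EE A_\infty^{\gamma/\alpha}\;\EE|Y_1|^\gamma=G(\gamma/\alpha)\,\EE|Y_1|^\gamma,
	\]
	which is \eqref{eq:moments}.

	The left-hand side of \eqref{eq:finite} has integral $1$ over $\RR^d$, so it is finite almost everywhere. Since $p_0(u;0,y)$ is bounded for $u\geq1$, condition \eqref{eq:finite} implies $\sum_k|a_k|\int_0^\infty e^{-u}p_0(u;0,y)\ud u<\infty$, and \eqref{eq:series} follows from Fubini's theorem. The last assertion holds because each function $e^{-m^{-k}u}$ has a positive lower bound on $(0,1)$.
\end{proof}

\section{Stable processes with partial resetting}
\label{sec:3}

\subsection{A formula for the transition density}

\begin{proposition}
	\label{prop:rep}
	For all $t>0$ and $x\in\RR^d$, the variable $X_t$ has the density $p(t;x,\cdot)$ given by \eqref{eq:rep}. This density is continuous in $(x,y)$.
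\end{proposition}
\begin{proof}
	For $0\leq k\leq N_t$ let $\tau_k=(T_{k+1}\wedge t)-T_k$. Almost surely $\bY$ does not jump at any $T_k$, so iterating \eqref{eq:X} gives
	\[
		X_t=c^{N_t}x+\sum_{k=0}^{N_t}c^{N_t-k}\big(Y_{T_k+\tau_k}-Y_{T_k}\big).
	\]
	Given $\bN$, the summands are independent, and by strict stability the $k$th one has the law of $\bY$ at time $m^{N_t-k}\tau_k$. Hence the conditional density of $X_t$ is
	\[
		y\mapsto p_0\big(S_t;0,y-c^{N_t}x\big),
		\qquad\text{where}\quad
		S_t=\sum_{k=0}^{N_t}m^{N_t-k}\tau_k .
	\]
	Given $N_t=n$, the epochs $T_1,\ldots,T_n$ are distributed as $n$ independent uniform points of $(0,t)$ arranged in increasing order. The reflection $s\mapsto t-s$ preserves the law of this set of points and reverses the sequence $(\tau_0,\ldots,\tau_n)$. It therefore turns $S_t$ into $\sum_{k=0}^nm^k\tau_k=A_t$. Thus $(N_t,S_t)$ and $(N_t,A_t)$ have the same law, and \eqref{eq:rep} follows.

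	By Lemma \ref{lem:p0}, the integrand in \eqref{eq:rep} is continuous in $(x,y)$ and at most $CA_t^{-d/\alpha}$. The continuity of $p$ now follows from \eqref{eq:neg}.
\end{proof}

\subsection{Convergence to the ergodic density}

\begin{proof}[Proof of Theorem \ref{thm:1}]
	Almost surely $A_t\to A_\infty\in(0,\infty)$ and $c^{N_t}x\to0$ as $t\to+\infty$. Since $p_0$ is jointly continuous,
	\begin{equation}
		\label{eq:as}
		p_0\big(A_t;0,y-c^{N_t}x\big)\longrightarrow p_0(A_\infty;0,y)\qquad\text{almost surely}.
	\end{equation}
	For $t\geq1$ the left-hand side is at most $CA_1^{-d/\alpha}$, which is integrable by \eqref{eq:neg}. By dominated convergence, \eqref{eq:rep} and \eqref{eq:rho}, we obtain \eqref{eq:limit}. The remaining assertions are contained in Proposition \ref{prop:rho}.
\end{proof}

\begin{remark}
	The same argument gives the uniform version \cite[Theorem 3.7]{GPST}: for each $\delta>0$, the limit \eqref{eq:limit} is uniform in $y\in\RR^d$ and $|x|\leq c^{-t/(1+\delta)}$. Indeed, $c^{N_t-t/(1+\delta)}\to0$ almost surely by the law of large numbers. By Lemma \ref{lem:p0}, the function $(u,y)\mapsto p_0(u;0,y)$ is uniformly continuous on $[A_1,A_\infty]\times\RR^d$. Hence the supremum over such $x$ and $y$ of the distance between the two sides of \eqref{eq:as} tends to zero almost surely. For $t \geq 1$ it is again at most $CA_1^{-d/\alpha}$.
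\end{remark}

\section{Asymptotics of the transition density}
\label{sec:4}

\subsection{Isotropic $\alpha$-stable processes with $\alpha\in(0,2)$}
Let $H(y)=|y|^{d+\alpha}p_0(1;0,y)$. By the theorem of Blumenthal and Getoor \cite[Theorem 2.1]{BG}, $H(y)$ has a limit $K\in(0,\infty)$ as $|y|\to+\infty$. In particular, $H$ is bounded.

\begin{proof}[Proof of Theorem \ref{thm:2}]
	Take any sequences with $t_n\to+\infty$, $|y_n|\to+\infty$ and $|x_n|\leq\kappa|y_n|$, and put $w_n=y_n-c^{N_{t_n}}x_n$. The ratio $|w_n|/|y_n|$ is at least $1-\kappa$ and tends to $1$ almost surely. By \eqref{eq:rep} and scaling,
	\[
		|y_n|^{d+\alpha}p(t_n;x_n,y_n)
		=\EE\bigg[A_{t_n}\bigg(\frac{|y_n|}{|w_n|}\bigg)^{d+\alpha}H\big(A_{t_n}^{-1/\alpha}w_n\big)\bigg]
		\longrightarrow K\,\EE A_\infty,
	\]
	because the integrand is at most $CA_\infty$. In the same way, \eqref{eq:rho} gives
	\[
		|y_n|^{d+\alpha}\rho_\bY(y_n)=\EE\big[A_\infty H(A_\infty^{-1/\alpha}y_n)\big]\longrightarrow K\,\EE A_\infty .
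	\]
	The common limit is positive and finite, so $p(t_n;x_n,y_n)/\rho_\bY(y_n)\to1$.
\end{proof}

\subsection{Brownian motion}
Here we need some information about $A_t$ for finite $t$. The next lemma is the probabilistic form of the spline estimate \cite[Proposition 2.3]{GPST}.

\begin{lemma}
	\label{lem:h}
	For $t>0$ and $n\in\NN$ we have $\PP(t-A_t\in{\rm d}v,\ N_t=n)=e^{-t}h_n(t,v)\ud v$, where
	\[
		0\leq h_n(t,v)\leq\frac{v^{n-1}}{(n-1)!\,(m;m)_n},\qquad0<v<t .
	\]
	The upper bound is an equality if $v<(1-m)t$.
\end{lemma}
\begin{proof}
	On the event $\{N_t=n\}$, the vector $(T_1,\ldots,T_n)$ has the constant density $e^{-t}$ on $\{0<t_1<\ldots<t_n<t\}$. Let $w_k=(1-m^k)\tau_k$ for $1\leq k\leq n$, with $\tau_k$ as in Proposition \ref{prop:rep}. Then $t-A_t=w_1+\ldots+w_n$, and $(w_1,\ldots,w_n)$ has the constant density $e^{-t}/(m;m)_n$ on
	\[
		\Big\{w\in(0,\infty)^n:\sum_{k=1}^n\frac{w_k}{1-m^k}<t\Big\}.
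	\]
	This set contains every $w\in(0,\infty)^n$ with $\sum_kw_k<(1-m)t$. It remains to recall that $w\mapsto\sum_kw_k$ maps the Lebesgue measure on $(0,\infty)^n$ to $v^{n-1}\ud v/(n-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
	Fix $\theta\in(\kappa,1)$ with $\theta^2>m$. Since $2\kappa<1+\theta$, we can choose $\eta\in(0,\theta)$ such that
	\begin{equation}
		\label{eq:eta}
		2\kappa(1-\eta)<1-\theta^2 .
	\end{equation}
	Let $r=d/2+1$. Using $\eta<\theta$ and then the inequality of arithmetic and geometric means, we get
	\begin{align*}
		|\partial_up_0(u;0,y)|
		&\leq Cu^{-r}\Big(1+\frac{|y|^2}{4u}\Big)e^{-\frac{|y|^2}{4u}}
		\leq Cu^{-r}e^{-\frac{\eta^2|y|^2}{4\theta^2u}}\\
		&\leq Cu^{-r}e^{\theta^2u-\eta|y|}
		\leq Ce^{-\eta|y|}\big(u^{-r}+e^{\theta^2u}\big).
	\end{align*}
	Since ${\rm d}A_s=m^{N_s}\ud s$, formulas \eqref{eq:rep} and \eqref{eq:rho} give
	\[
		|\rho_\bY(y)-p(t;0,y)|
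		\leq\EE\int_{A_t}^{A_\infty}|\partial_up_0(u;0,y)|\ud u
		\leq Ce^{-\eta|y|}\int_t^\infty\EE\Big[m^{N_s}\big(A_s^{-r}+e^{\theta^2A_s}\big)\Big]\ud s .
	\]
	Let $s\geq1$. Then $A_s\geq m^{N_1}$, so
	\[
		\EE\big[m^{N_s}A_s^{-r}\big]\leq\EE m^{-rN_1}\,\EE m^{N_s-N_1}\leq Ce^{-(1-m)s}\leq Ce^{-(1-\theta^2)s}.
	\]
	Furthermore, $A_s=s$ on $\{N_s=0\}$, so Lemma \ref{lem:h} yields
	\[
		\EE\big[m^{N_s}e^{\theta^2A_s}\big]
		\leq e^{-(1-\theta^2)s}\bigg(1+\frac m{(m;m)_\infty}\int_0^\infty e^{(m-\theta^2)v}\ud v\bigg)
		\leq Ce^{-(1-\theta^2)s}.
	\]
	Therefore
	\[
		|\rho_\bY(y)-p(t;0,y)|\leq Ce^{-\eta|y|-(1-\theta^2)t},\qquad t\geq1,\ y\in\RR^d .
	\]

	Next we bound $\rho_\bY$ from below. By \eqref{eq:mu}, $e^u\mu(u)\to1/(m;m)_\infty$ as $u\to+\infty$. For $|y|/2\leq u\leq|y|/2+1$ we have $u+|y|^2/(4u)\leq|y|+1$. Restricting the integral in \eqref{eq:limit} to this interval, we obtain
	\[
		\rho_\bY(y)\geq C^{-1}(1+|y|)^{-d/2}e^{-|y|}
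	\]
	for large $|y|$. The bound extends to all $y$, because $\rho_\bY$ is positive and continuous. Consequently, if $t\geq1$ and $|y|\leq2\kappa t$, then
	\[
		\bigg|\frac{p(t;0,y)}{\rho_\bY(y)}-1\bigg|\leq Ct^{d/2}e^{2\kappa(1-\eta)t-(1-\theta^2)t},
	\]
	and the theorem follows from \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
	Let $t\geq1$ and $b=|y|^2/(4t^2)\geq1+\delta$. For $0<v<t$ put $z=v/(t-v)$ and
	\[
		R(v)=e^{bv}\,\frac{p_0(t-v;0,y)}{p_0(t;0,y)}=(1+z)^{d/2}e^{-bvz},
		\qquad
		F(v)=R(v)\sum_{n=1}^\infty h_n(t,v).
	\]
	Let $F(v)=0$ for $v\geq t$. By \eqref{eq:rep} and Lemma \ref{lem:h},
	\[
		p(t;0,y)=e^{-t}p_0(t;0,y)\bigg\{1+\int_0^\infty e^{-bv}F(v)\ud v\bigg\}.
	\]
	We compare $F$ with
	\[
		\phi(v)=\sum_{n=1}^\infty\frac{v^{n-1}}{(n-1)!\,(m;m)_n}\leq Ce^v,
		\qquad\text{for which}\quad
		\int_0^\infty e^{-bv}\phi(v)\ud v=\sum_{n=1}^\infty\frac{b^{-n}}{(m;m)_n}.
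	\]
	If $v<(1-m)t$, then $F(v)=R(v)\phi(v)$ and $z\leq v/(mt)\leq1/m$, so $|R(v)-1|\leq C(1+bv)v/t$. If $(1-m)t\leq v<t$, then $bv\geq1-m$, so $R(v)\leq(1+z)^{d/2}e^{-(1-m)z}\leq C$. Hence $|F(v)-\phi(v)|\leq C\phi(v)\leq C\phi(v)v/t$ for all $v\geq(1-m)t$. Since $b-1\geq b\delta/(1+\delta)$, we conclude that
	\[
		\int_0^\infty e^{-bv}|F(v)-\phi(v)|\ud v
		\leq\frac Ct\int_0^\infty v(1+bv)e^{-(b-1)v}\ud v
		\leq\frac C{tb^2}\leq\frac{Ct}{|y|^2}. \qedhere
	\]
\end{proof}

\appendix

\section{Strictly stable densities}
\label{app:A}

Write $\EE e^{i\langle\xi,Y_t\rangle}=e^{-t\Psi(\xi)}$. Strict $\alpha$-stability means that $rY_t$ has the law of $Y_{r^\alpha t}$ for all $r,t>0$. Equivalently, $\Psi(r\xi)=r^\alpha\Psi(\xi)$.

\begin{lemma}
	\label{lem:p0}
	If a strictly $\alpha$-stable process in $\RR^d$ has a transition density, then it has one of the form
	\[
		p_0(u;0,y)=u^{-d/\alpha}g(u^{-1/\alpha}y),\qquad g\in\calC_0^\infty(\RR^d).
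	\]
	In particular, $p_0$ is jointly continuous, and $|\partial_y^{\mathbf a}p_0(u;0,y)|\leq C_{\mathbf a}u^{-(d+|\mathbf a|)/\alpha}$ for every $\mathbf a\in\NN_0^d$.
\end{lemma}
\begin{proof}
	Since $Y_1$ has a density, the Riemann--Lebesgue lemma gives $R>0$ such that $\Re\Psi(\xi)\geq1$ for $|\xi|=R$. By homogeneity, $\Re\Psi(\xi)\geq(|\xi|/R)^\alpha$ for all $\xi$. Thus $\xi^{\mathbf a}e^{-\Psi(\xi)}$ is integrable for every $\mathbf a$. Fourier inversion and the Riemann--Lebesgue lemma show that $Y_1$ has a density $g\in\calC_0^\infty(\RR^d)$. The formula follows because $Y_u$ has the law of $u^{1/\alpha}Y_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBY}
J.~Bertoin, P.~Biane and M.~Yor, \emph{Poissonian exponential functionals, $q$-series, $q$-integrals, and the moment problem for log-normal distributions}, Seminar on Stochastic Analysis, Random Fields and Applications IV, Progr. Probab. 58, Birkh\"auser, Basel, 2004, 45--56.

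\bibitem{BY}
J.~Bertoin and M.~Yor, \emph{Exponential functionals of L\'evy processes}, Probab. Surv. \textbf{2} (2005), 191--212.

\bibitem{BG}
R.~M. Blumenthal and R.~K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

\bibitem{BGS}
K.~Budnik, T.~Grzywny and P.~Sztonyk, \emph{Asymptotics of transition densities for L\'evy processes with stochastic resetting}, arXiv:2607.13273.

\bibitem{CPY}
P.~Carmona, F.~Petit and M.~Yor, \emph{On the distribution and asymptotic results for exponential functionals of L\'evy processes}, Exponential functionals and principal values related to Brownian motion, Bibl. Rev. Mat. Iberoamericana, Madrid, 1997, 73--130.

\bibitem{DF}
P.~Diaconis and D.~Freedman, \emph{Iterated random functions}, SIAM Rev. \textbf{41} (1999), 45--76.

\bibitem{DB25}
C.~Di~Bello, A.~Chechkin, T.~Grzywny, Z.~Palmowski, K.~Szczypkowski and B.~Trojan, \emph{Partial versus total resetting for L\'evy flights in $d$ dimensions: similarities and discrepancies}, arXiv:2501.01139.

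\bibitem{DB23}
C.~Di~Bello, A.~V. Chechkin, A.~K. Hartmann, Z.~Palmowski and R.~Metzler, \emph{Time-dependent probability density function for partial resetting dynamics}, New J. Phys. \textbf{25} (2023), 082002.

\bibitem{DGR}
V.~Dumas, F.~Guillemin and P.~Robert, \emph{A Markovian analysis of additive-increase multiplicative-decrease algorithms}, Adv. in Appl. Probab. \textbf{34} (2002), 85--111.

\bibitem{GPST}
T.~Grzywny, Z.~Palmowski, K.~Szczypkowski and B.~Trojan, \emph{Stationary states for stable processes with partial resetting}, Ann. Appl. Probab. \textbf{36} (2026), no.~2. All references in the text are to the preprint arXiv:2412.15626.

\bibitem{GRZ}
F.~Guillemin, P.~Robert and B.~Zwart, \emph{AIMD algorithms and exponential functionals}, Ann. Appl. Probab. \textbf{14} (2004), 90--117.

\bibitem{KW}
M.~Kolb and A.~W\"ubker, \emph{Brownian motion with partial resetting conditioned to stay positive}, Bull. Lond. Math. Soc. \textbf{58} (2026), e70314.

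\bibitem{OKM}
T.~J. Ott, J.~H.~B. Kemperman and M.~Mathis, \emph{The stationary behavior of ideal TCP congestion avoidance}, unpublished manuscript, 1996.

\bibitem{PV}
Z.~Palmowski and M.~Vlasiou, \emph{Steady-state of L\'evy process with general resetting: unreflected and reflected cases}, arXiv:2611.14692.

\end{thebibliography}

\end{document}
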